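\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A short construction of discretely self-similar suitable weak solutions to the Navier-Stokes equations with data in $L^2_{\loc}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Tsai proved that every divergence free, discretely self-similar field in $L^2_{\loc}(\R^3)$ is the initial value of a discretely self-similar suitable weak solution whose pressure is given by a singular integral. We give a short, self-contained proof. We write the nonlinearity as $(\nabla\times v)\times v$ and truncate it pointwise, at a scale invariant height that vanishes outside a paraboloid. The truncated equations are solved by Duhamel's formula and Schauder's theorem, with no a priori estimate, and the truncated term drops out of the local energy balance. The proof needs no approximation of the data, no mollification, and no linear theory with drift.
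\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem for the Navier-Stokes equations
\begin{equation}\label{NSE}
\pd_t v-\Delta v+v\cdot\nabla v+\nabla\pi=0,\qquad \nabla\cdot v=0,\qquad v(\cdot,0)=v_0,
\end{equation}
on $\R^3\times(0,\infty)$. Fix $\la>1$. A function $f$ is \emph{discretely self-similar} (DSS) of degree $a$ if
\[
f(x,t)=\la^a f(\la x,\la^2t).
\]
We use the same term for functions of $x$ alone. The equations respect this symmetry when velocities have degree $1$, pressures degree $2$, and forces degree $3$, and these degrees are understood below. A function that is DSS for every $\la>1$ is \emph{self-similar}.

Large self-similar solutions were first obtained by Jia and \v Sver\'ak \cite{JS}, for data that are H\"older continuous away from the origin. Tsai \cite{Tsai} treated DSS data with $\la$ near $1$, Bradshaw and Tsai \cite{BT1} treated every $\la$ and data in weak $L^3$, and Lemari\'e-Rieusset \cite{LR} treated self-similar data in $L^2_{\loc}$. DSS data in $L^2_{\loc}$ are harder, because they need not be uniformly locally square integrable. We know of three constructions for such data.

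Chae and Wolf \cite{CW} first solve the Stokes system with a DSS drift and data in $L^2_{\loc}$. They then find the drift as a fixed point for the mollified equations and remove the mollification. Their solutions satisfy a local energy inequality with projected pressure.

Bradshaw and Tsai \cite{BT} obtained the classical local energy inequality of \cite{CKN} together with a formula for the pressure. They approximate the data by DSS fields in weak $L^3$, using the Bogovskii operator, and take the corresponding solutions from \cite{BT1}. A uniform bound is proved by returning to the mollified scheme of that paper. Lai and Tsai \cite{LT} have recently extended this method to several coupled systems.

Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} work in $L^2$ spaces with Muckenhoupt weights. They develop existence, uniqueness and stability for the Stokes system with drift in these spaces, and then apply a fixed point argument to the mollified equations.

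We give a more direct proof of the main result of \cite{BT}. To state it, let $B_R$ be the ball of radius $R$ about the origin, let $\Gamma(x)=(4\pi|x|)^{-1}$, and let $K_{ij}(x)=\pd_i\pd_j\Gamma(x)$ for $x\ne0$. Repeated indices are summed.

\begin{theorem}[{\cite[Theorem 1.2]{BT}}]\label{main}
Let $\la>1$, and let $v_0\in L^2_{\loc}(\R^3)$ be divergence free and DSS. Then \eqref{NSE} has a DSS distributional solution $(v,\pi)$ with the following properties for all $R,T>0$.
\begin{enumerate}
\item[(i)] $v\in L^\infty(0,T;L^2(B_R))\cap L^2(0,T;H^1(B_R))$ and $\pi\in L^{3/2}(B_R\times(0,T))$.
\item[(ii)] $v(t)\to v_0$ in $L^2(B_R)$ as $t\to0^+$.
\item[(iii)] The solution is suitable: for every $t>0$ and every non-negative $\phi\in C_c^\infty(\R^3\times[0,\infty))$,
\begin{equation}\label{LEI}
\begin{split}
\int|v|^2\phi(x,t)\,dx&+2\int_0^t\!\!\int|\nabla v|^2\phi\,dx\,ds\le\int|v_0|^2\phi(x,0)\,dx\\
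&+\int_0^t\!\!\int\Big(|v|^2(\pd_s\phi+\Delta\phi)+(|v|^2+2\pi)\,v\cdot\nabla\phi\Big)\,dx\,ds.
\end{split}
\end{equation}
\item[(iv)] The pressure is
\begin{equation}\label{formula}
\pi(x,t)=-\frac13|v(x,t)|^2+\lim_{\delta\to0}\int_{|x-y|>\delta}K_{ij}(x-y)\,(v_iv_j)(y,t)\,dy,
\end{equation}
where the limit exists almost everywhere and in $L^{3/2}(B_R\times(0,T))$.
\end{enumerate}
\end{theorem}

The proof starts from the rotational form of the equations. Put
\[
L(v)=(\nabla\times v)\times v=v\cdot\nabla v-\tfrac12\nabla|v|^2,\qquad P=\pi+\tfrac12|v|^2,
\]
so that $L(v)$ is the Lamb vector and $P$ the Bernoulli pressure. The first equation in \eqref{NSE} becomes
\begin{equation}\label{rot}
\pd_tv-\Delta v+L(v)+\nabla P=0.
\end{equation}
Since $L(v)\cdot v=0$ at each point, the local energy identity survives if $L(v)$ is multiplied by any scalar function with values in $[0,1]$, however rough. We choose the factor so that the product is at most
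\begin{equation}\label{gn}
g_n(x,t)=n\,t^{-3/2}\,\one_{\{|x|<n\sqrt t\}}.
\end{equation}
This bound is DSS of degree $3$, and over one period $1<t<\la^2$ it is bounded and compactly supported. The truncated nonlinearity therefore stays in a fixed ball of $L^2$, and Schauder's theorem applies at once. One energy estimate then allows us to let $n\to\infty$.

\medskip
\noindent\emph{Comments on Theorem \ref{main} and its proof}
\begin{enumerate}
\item The arXiv version of \cite{BT} writes the domain of integration in \eqref{formula} as $|y|>\delta$. The principal value about the singularity $y=x$ is meant, as in \cite{LT}.

\item Two ideas are borrowed. The first is that, for a DSS field, scaling controls the far field by the energy near the origin at earlier times. This is due to Chae and Wolf \cite{CW}, and Proposition \ref{apriori} follows the form it takes in \cite[Proposition 3.1]{BT}. The second is that a pointwise cut-off in the rotational form preserves the energy identity. Enlow, Larios and Wu \cite{ELW} used this on bounded domains, replacing the factor $v$ in $(\nabla\times v)\times v$ by a bounded field parallel to $v$. An earlier, non-local cut-off of the nonlinearity appears in \cite{CRK}. What appears to be new here is the truncation of the whole product at the height \eqref{gn}, and the resulting fixed point problem for the force.

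\item No result on the Navier-Stokes equations is assumed. Besides Sobolev's inequality and $L^2$ estimates for the heat equation, we use four classical tools, each stated where it is first needed: the Hardy-Littlewood-Sobolev inequality, the Calder\'on-Zygmund theorem, the Aubin-Lions lemma and Schauder's theorem. The Calder\'on-Zygmund theorem serves only to verify (iv) and the integrability of $\pi$ in (i).
\end{enumerate}

The pressure is treated in \S\ref{sec.pressure} and the energy estimate in \S\ref{sec.bound}. In \S\ref{sec.construction} we solve the truncated equations and pass to the limit. A constant $C$ without subscripts depends at most on $\la$.

\section{The Bernoulli pressure}\label{sec.pressure}

The pressure that belongs to a force $F$ is
\[
\Pi F=\pd_i\Gamma*F_i,\qquad\text{so that}\qquad -\Delta\,\Pi F=\nabla\cdot F.
\]
Its kernel is bounded by $|x|^{-2}$. By the Hardy-Littlewood-Sobolev inequality \cite[Chapter V]{Stein}, convolution with $|x|^{-2}$ on $\R^3$ is bounded from $L^{6/5}$ to $L^2$ and from $L^2$ to $L^6$. We measure velocities and forces by
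\begin{align*}
E_v(R,T)&=\sup_{0\le t\le T}\int_{B_R}|v(x,t)|^2\,dx+\int_0^T\!\!\int_{B_R}|\nabla v|^2\,dx\,dt,\\
[F]_T&=\sup_{R\ge1}\,R^{-1}\|F\|_{L^{4/3}(0,T;L^{6/5}(B_R))}.
\end{align*}

\begin{lemma}\label{potential}
Let $R\ge1$. If $[F]_T<\infty$, then the integral defining $\Pi F$ converges absolutely almost everywhere in $\R^3\times(0,T)$, and
\[
\|\Pi F\|_{L^{4/3}(0,T;L^2(B_R))}\le CR\,[F]_T.
\]
If $[F_n]_T$ is bounded and $F_n\to F$ in distributions, then $\Pi F_n\rightharpoonup\Pi F$ weakly in $L^{4/3}(0,T;L^2(B_R))$.
\end{lemma}

\begin{proof}
Write $F=\sum_{k\ge1}F^k$, where $F^1$ is the restriction of $F$ to $B_{2R}$ and $F^k$, for $k\ge2$, is its restriction to $B_{2^kR}\setminus B_{2^{k-1}R}$. At each time,
\[
\big\|\,|x|^{-2}*|F^k|\,\big\|_{L^2(B_R)}\le C\,2^{-3k/2}\|F\|_{L^{6/5}(B_{2^kR})}.
\]
For $k=1$ this is the Hardy-Littlewood-Sobolev inequality. For $k\ge2$ the left side is at most $CR^{3/2}(2^kR)^{-2}\|F^k\|_{L^1}$, and H\"older's inequality applies. The $L^{4/3}(0,T)$ norm of the right side is at most $C2^{-k/2}R[F]_T$. Summing over $k$ proves the first assertion.

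For the second, $F_n\rightharpoonup F$ in $L^{4/3}(0,T;L^{6/5}(B_\rho))$ for each $\rho$. Hence $[F]_T<\infty$ and $\Pi F_n^k\rightharpoonup\Pi F^k$ for each $k$. The series in $k$ converges uniformly in $n$, so the claim follows.
\end{proof}

\begin{lemma}\label{lamb}
Let $v$ be divergence free, with $E_v(R,T)\le MR$ for all $R\ge1$. Then
\begin{equation}\label{Lbound}
[L(v)]_T\le C(1+T)^{1/4}M.
\end{equation}
Moreover, $\pi=\Pi L(v)-\frac12|v|^2$ lies in $L^{3/2}(B_R\times(0,T))$ for every $R$, and satisfies part (iv) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
We have $\|v\|_{L^3(B_R)}^2\le C\|v\|_{L^2(B_R)}\|v\|_{H^1(B_R)}$, with $C$ independent of $R\ge1$. Thus
\begin{equation}\label{L4L3}
\|v\|_{L^4(0,T;L^3(B_R))}\le C(1+T)^{1/4}(MR)^{1/2}.
\end{equation}
Since $|L(v)|\le C|\nabla v||v|$, H\"older's inequality gives \eqref{Lbound}.

We next check that the right side of \eqref{formula} is well defined. The Calder\'on-Zygmund theorem \cite[Chapter II]{Stein} states that, for $f\in L^{3/2}(\R^3)$, the integrals $\int_{|x-y|>\delta}K_{ij}(x-y)f(y)\,dy$ have $L^{3/2}$ norm at most $C\|f\|_{L^{3/2}}$ and converge, almost everywhere and in $L^{3/2}$, to a limit $\pv K_{ij}*f$. Apply this at each time to $\one_{B_{2R}}v_iv_j$, which lies in $L^{3/2}(\R^3\times(0,T))$ by \eqref{L4L3}. By dominated convergence in $t$, the contribution of $|y|<2R$ to \eqref{formula} converges in $L^{3/2}(B_R\times(0,T))$. For $x\in B_R$ and $\delta<R$, the contribution of $|y|\ge2R$ is independent of $\delta$ and is bounded by
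\begin{equation}\label{tail}
C\int_{|y|\ge2R}\frac{|v(y,t)|^2}{|y|^3}\,dy\le C\sum_{k\ge2}(2^kR)^{-3}\,M2^kR\le CM.
\end{equation}

It remains to identify this function with $\pi$. We have $L(v)_i=\pd_jS_{ij}$, where $S_{ij}=v_iv_j-\frac12|v|^2\delta_{ij}$ is in $W^{1,3/2}_{\loc}(\R^3)$ for almost every $t$. Fix such a $t$. Take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and put $\chi_\rho=\chi(\cdot/\rho)$ with $\rho>2R$. As a distribution, $\pd_i\pd_j\Gamma$ is $\pv K_{ij}$ minus $\frac13\delta_{ij}$ times the Dirac mass. Also $K_{ii}=0$ and $S_{ii}=-\frac12|v|^2$. So, almost everywhere on $B_R$,
\begin{align*}
\Pi\big(\chi_\rho L(v)\big)&=\pd_i\Gamma*\pd_j(\chi_\rho S_{ij})-\pd_i\Gamma*(S_{ij}\pd_j\chi_\rho)\\
&=\tfrac16|v|^2+\pv K_{ij}*(\chi_\rho v_iv_j)-\pd_i\Gamma*(S_{ij}\pd_j\chi_\rho).
\end{align*}
The last term is at most $C\rho^{-3}\int_{B_{2\rho}}|v|^2\le CM\rho^{-2}$ in size. Let $\rho\to\infty$, using Lemma \ref{potential} on the left and \eqref{tail} on the right for dominated convergence. Subtracting $\frac12|v|^2$ gives \eqref{formula}.
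\end{proof}

\section{A local energy bound for DSS fields}\label{sec.bound}

Let $\mathcal E$ be the class of DSS, divergence free velocities $v$ such that $v(0)=v_0$ and
\[
v\in C([0,T];L^2(B_R))\cap L^2(0,T;H^1(B_R))\qquad\text{for all }R,T>0.
\]
Our approximate solutions will belong to $\mathcal E$. For all $t>0$ and $\phi\in C_c^\infty(\R^3\times[0,\infty))$, they will satisfy
\begin{equation}\label{LEE}
\begin{split}
\int|v|^2\phi(x,t)\,dx&+2\int_0^t\!\!\int|\nabla v|^2\phi\,dx\,ds=\int|v_0|^2\phi(x,0)\,dx\\
&+\int_0^t\!\!\int\Big(|v|^2(\pd_s\phi+\Delta\phi)+2(\Pi F)\,v\cdot\nabla\phi\Big)\,dx\,ds,
\end{split}
\end{equation}
where $F$ is the truncated nonlinearity. Only the values of $\phi$ up to time $t$ enter, so we may also take $\phi$ independent of time.

\begin{proposition}\label{apriori}
Suppose that $v\in\mathcal E$ satisfies \eqref{LEE} for some $F$ with $|F|\le|L(v)|$. Then for each $T>0$ there is $M$, depending only on $T$, $\la$ and $\|v_0\|_{L^2(B_2)}$, such that
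\[
E_v(R,T)\le MR\qquad\text{for all }R\ge1.
\]
\end{proposition}

\begin{proof}
Put $e(t)=E_v(1,t)$. A change of variables gives $E_v(\la^k,\la^{2k}t)=\la^ke(t)$. As $E_v$ is non-decreasing in both arguments, choosing $k$ with $R\le\la^k<\la R$ yields
\begin{equation}\label{scale}
E_v(R,t)\le E_v(R,R^2t)\le\la R\,e(t)\qquad(R\ge1).
\end{equation}
Let $t\le1$. By \eqref{scale} and \eqref{Lbound}, $[F]_t\le[L(v)]_t\le Ce(t)$. Lemma \ref{potential} and H\"older's inequality then give
\[
\int_0^t\!\!\int_{B_2}|\Pi F||v|\,dx\,ds\le t^{1/4}\,\|\Pi F\|_{L^{4/3}(0,t;L^2(B_2))}\,E_v(2,t)^{1/2}\le Ct^{1/4}e(t)^{3/2}.
\]
In \eqref{LEE}, take $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$ and $\phi=1$ on $B_1$. With $A=1+2\|v_0\|_{L^2(B_2)}^2$, we obtain
\begin{equation}\label{closed}
e(t)\le A+C\big(t\,e(t)+t^{1/4}e(t)^{3/2}\big)\qquad(0\le t\le1).
\end{equation}
Choose $T_0\in(0,1]$ so that $C(2AT_0+(2A)^{3/2}T_0^{1/4})<A$. Then \eqref{closed} rules out $e(t)=2A$ for $t\le T_0$. Since $e$ is continuous and $e(0)<A$, we conclude that $e(T_0)<2A$.

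For any $T$, put $\rho=\max\{1,(T/T_0)^{1/2}\}$. By \eqref{scale}, $E_v(R,T)\le E_v(\rho R,\rho^2R^2T_0)\le2\la A\rho R$.
\end{proof}

\section{DSS solutions with data in $L^2_{\loc}(\R^3)$}\label{sec.construction}

We will use the Aubin-Lions lemma in the form of \cite[Corollary 4]{Simon}. Let $Y_0\subset Y\subset Y_1$ be Banach spaces, with the first embedding compact, and let $I$ be a bounded interval. Suppose that $u_n$ is bounded in $L^p(I;Y_0)$ and that $\pd_tu_n$ is bounded in $L^r(I;Y_1)$ for some $r>1$. Then a subsequence converges in $L^p(I;Y)$ if $p<\infty$, and in $C(\bar I;Y)$ if $p=\infty$.

\subsection{The Stokes system with a DSS force}

Let $X$ be the Hilbert space of DSS forces with finite norm
\[
\|F\|_X=\|F\|_{L^2(\R^3\times(1,\la^2))}.
\]
For $f\in L^2(\R^3)$, the field $\mathbb Pf=f+\nabla\Pi f$ is the orthogonal projection of $f$ onto divergence free fields. For $F\in X$, set
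\begin{equation}\label{vF}
v_F(t)=e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}\,\mathbb PF(s)\,ds.
\end{equation}

\begin{lemma}\label{stokes}
For each $F\in X$, the field $v=v_F$ belongs to $\mathcal E$ and solves
\begin{equation}\label{Stokes}
\pd_tv-\Delta v+F+\nabla\Pi F=0.
\end{equation}
If $F\cdot v=0$ almost everywhere, then \eqref{LEE} holds. For each $R$, the map $F\mapsto v_F$ is continuous from $X$ to $L^2(1,\la^2;H^1(B_R))$ and sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
By scaling, $\int_{B_R}|v_0|^2\le\la R\int_{B_1}|v_0|^2$ for $R\ge1$. So $e^{t\Delta}v_0$ is well defined, smooth and divergence free for $t>0$. The heat flow of $\one_{B_{2R}}v_0$ lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$. By the Gaussian decay of the heat kernel, the heat flow of the rest of $v_0$ is smooth on $\overline{B_R}\times[0,T]$ and vanishes there at $t=0$.

Now let $w$ be the integral in \eqref{vF}. For $k\in\mathbb Z$,
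\[
\int_{\la^{2k}}^{\la^{2k+2}}\|F(t)\|_{L^2}\,dt=\la^{k/2}\int_1^{\la^2}\|F(t)\|_{L^2}\,dt,
\]
and these terms are summable as $k\to-\infty$. Also, an interval $(\tau,T)$ with $\tau>0$ meets only finitely many periods. Hence
\[
\|F\|_{L^1(0,T;L^2)}\le C_T\|F\|_X,\qquad\|F\|_{L^2(\tau,T;L^2)}\le C_{\tau,T}\|F\|_X.
\]
The first bound and the energy estimate for the heat equation give
\[
w\in C([0,T];L^2)\cap L^2(0,T;H^1),\qquad w(0)=0,
\]
with norm at most $C_T\|F\|_X$. Next, let $\eta(t)$ be smooth, with $\eta=0$ near $0$ and $\eta=1$ for $t\ge\tau$. Then $\eta w$ solves the heat equation with zero data and source $\eta\,\mathbb PF+\eta'w\in L^2(0,T;L^2)$. Therefore
\begin{equation}\label{H2}
\|w\|_{L^2(\tau,T;H^2)}+\|\pd_tw\|_{L^2(\tau,T;L^2)}\le C_{\tau,T}\|F\|_X.
\end{equation}
Both terms in \eqref{vF} are DSS by a change of variables. Thus $v\in\mathcal E$, and \eqref{Stokes} holds. The assertions about $F\mapsto v_F$ follow from \eqref{H2} and the Aubin-Lions lemma, since $w$ is linear in $F$.

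Finally, by \eqref{H2}, we may multiply \eqref{Stokes} by $2\phi v$ and integrate by parts over $\R^3\times(\tau,t)$. If $F\cdot v=0$, the term containing $F$ vanishes. Since $v\in\mathcal E$ and $\Pi F\in L^1(0,t;L^6)$, letting $\tau\to0$ gives \eqref{LEE}.
\end{proof}

\subsection{The truncated equations}

For $z\in\R^3$, let $\mathcal T_nz$ be the point nearest to $z$ in the closed ball of radius $g_n(x,t)$ about $0$, with $g_n$ as in \eqref{gn}. Thus
\[
\mathcal T_nz=\min\{1,g_n/|z|\}\,z\quad(z\neq0),\qquad|\mathcal T_nz-\mathcal T_nz'|\le\min\{2g_n,|z-z'|\}.
\]

\begin{lemma}\label{fixed}
For each $n\ge1$ there is $F\in X$ with $F=\mathcal T_nL(v_F)$.
\end{lemma}

\begin{proof}
Put $\Phi(F)=\mathcal T_nL(v_F)$. Both $L(v_F)$ and $g_n$ are DSS of degree $3$, and hence so is $\Phi(F)$. For $1<t<\la^2$ we have $g_n\le n\one_{B_{n\la}}$. So $\Phi$ maps all of $X$ into a fixed closed ball of $X$, and
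\[
\|\Phi(F)-\Phi(F')\|_X^2\le2n\,\|L(v_F)-L(v_{F'})\|_{L^1(B_{n\la}\times(1,\la^2))}.
\]
By the Cauchy-Schwarz inequality, $L$ is continuous from $L^2(1,\la^2;H^1(B_{n\la}))$ to $L^1(B_{n\la}\times(1,\la^2))$. With Lemma \ref{stokes}, this shows that $\Phi$ is continuous and that the image of the ball is relatively compact. Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous map of a closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_n$ be given by Lemma \ref{fixed}, and put $v_n=v_{F_n}$. Then $F_n$ is $L(v_n)$ times a scalar function with values in $[0,1]$, so
\[
F_n\cdot v_n=0,\qquad|F_n|\le|L(v_n)|.
\]
By Lemma \ref{stokes}, $v_n$ satisfies \eqref{LEE} with $F=F_n$, and Proposition \ref{apriori} applies. Together with \eqref{Lbound}, it gives, for all $T>0$ and $R\ge1$,
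\begin{equation}\label{uniform}
E_{v_n}(R,T)\le M_TR,\qquad[F_n]_T\le[L(v_n)]_T\le M_T,
\end{equation}
with $M_T$ independent of $n$ and $R$.

\emph{Compactness.} By \eqref{Stokes}, \eqref{uniform}, Lemma \ref{potential} and the embedding $L^{6/5}\subset H^{-1}$, the derivatives $\pd_tv_n$ are bounded in $L^{4/3}(0,T;H^{-1}(B_R))$. The Aubin-Lions lemma and a diagonal argument give a subsequence converging to some $v$ in $L^2(0,T;L^2(B_R))$ and in $C([0,T];H^{-1}(B_R))$, for all $R$ and $T$. In view of \eqref{uniform}, it follows that
\begin{equation}\label{conv}
\begin{aligned}
v_n&\to v&&\text{in }L^4(0,T;L^2(B_R)),\\
\nabla v_n&\rightharpoonup\nabla v&&\text{in }L^2(0,T;L^2(B_R)),\\
v_n(t)&\rightharpoonup v(t)&&\text{in }L^2(B_R)\text{ for every }t\ge0.
\end{aligned}
\end{equation}
The limit is DSS, divergence free, and weakly continuous in time with values in $L^2(B_R)$. It satisfies $v(0)=v_0$ and $E_v(R,T)\le M_TR$.

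\emph{The equation and the pressure.} By \eqref{conv}, $L(v_n)\to L(v)$ in distributions. To remove the truncation, let $D=B_R\times(0,T)$, and let $D_n\subset D$ be the set where $|L(v_n)|>g_n$. On $D\setminus D_n$ we have $F_n=L(v_n)$. Since $g_n\ge nT^{-3/2}$ on the part of $D$ where $t\ge R^2/n^2$, Chebyshev's inequality gives
\[
|D_n|\le|B_R|R^2n^{-2}+n^{-1}T^{3/2}\|L(v_n)\|_{L^1(D)}\to0.
\]
Hence, by \eqref{uniform},
\[
\|F_n-L(v_n)\|_{L^1(D)}\le|D_n|^{1/6}\|L(v_n)\|_{L^{6/5}(D)}\to0.
\]
So $F_n\to L(v)$ in distributions, and Lemma \ref{potential} gives
\begin{equation}\label{convP}
\Pi F_n\rightharpoonup P:=\Pi L(v)\qquad\text{in }L^{4/3}(0,T;L^2(B_R)).
\end{equation}
The limit of \eqref{Stokes} is \eqref{rot}. Therefore $v$ and $\pi=P-\frac12|v|^2$ form a DSS solution of \eqref{NSE}. The bound on $E_v$ and Lemma \ref{lamb} give (i) and (iv).

\emph{Suitability and the initial value.} Let $\phi\ge0$ in the identity \eqref{LEE} for $v_n$. By \eqref{conv} and \eqref{convP}, the right side converges, and the left side is lower semicontinuous. Since $2P=|v|^2+2\pi$, the resulting inequality is \eqref{LEI}. This proves (iii).

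Finally, take $\phi=\psi(x)^2$ with $\psi\in C_c^\infty(\R^3)$. Then \eqref{LEI} gives
\[
\limsup_{t\to0^+}\|\psi v(t)\|_{L^2}\le\|\psi v_0\|_{L^2}.
\]
As $\psi v(t)\rightharpoonup\psi v_0$ weakly in $L^2$, the convergence is strong, which is (ii).
\end{proof}

\begin{remark}
If $v_0$ is self-similar, the same proof gives a self-similar solution, recovering the existence result of \cite{LR}. Indeed, $g_n$ is self-similar, so $\Phi$ preserves the closed subspace of self-similar forces in $X$, and the fixed point can be taken there.
\end{remark}

\end{document}
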